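\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Weighted Doob's inequality]{A short proof of the sharp weighted maximal inequality for noncommutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46L53; Secondary: 60G42}
\keywords{Operator-valued martingales, Doob's inequality, $A_p$ weights}

\begin{abstract}
We give a short proof of the sharp $A_p$ bound in Doob's inequality for operator-valued martingales, a theorem of Ga\l\k{a}zka, Jiao, Os\k{e}kowski and Wu. The argument covers all $1<p<\infty$ at once, involves no duality and uses the unweighted noncommutative Doob inequality a single time. It rests on an elementary estimate of a maximal norm by the area of a union of rectangles. The constant obtained is within a factor of $e$ of the unweighted one.
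\end{abstract}

\maketitle

\section{Introduction}

Maximal inequalities are among the basic tools of noncommutative martingale theory. Operators have no pointwise supremum, so these inequalities are stated in terms of the norms $L_p(\M;\ell_\infty)$, which go back to Pisier \cite{Pi}. For a positive sequence, this is the least $L_p$ norm of a common majorant. The subject of this note is the behavior of such estimates in the presence of a scalar weight.

Let us describe the context; precise definitions are in the next section. We work with $\M=L_\infty(X,\F,\mu)\overline\otimes\N$, where $\N$ is a semifinite von Neumann algebra, and with the conditional expectations $\E_n$ coming from an arbitrary filtration of $X$. By Junge's theorem \cite{Ju} (see also \cite{JX}), for $1<p<\infty$ and all positive $x\in L_p(\M)$,
\begin{equation}\label{junge}
 \|(\E_nx)_{n\geq0}\|_{L_p(\M;\ell_\infty)}\leq d_p\|x\|_{L_p(\M)}.
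\end{equation}
Here $d_p$ is the least constant which works for all measure spaces, filtrations and algebras $\N$. It is bounded by an absolute multiple of $(p')^2$, where $p'=p/(p-1)$.

In the commutative theory, Muckenhoupt \cite{Mu} showed that the weights admissible in the maximal $L_p$ inequality are those of class $A_p$, and Buckley \cite{Bu} found the optimal power $[w]_{A_p}^{1/(p-1)}$ of the characteristic. Lerner \cite{Le} gave a very short proof of Buckley's bound. For martingales it holds with the constant $p'(p[w]_{A_p})^{1/(p-1)}$; see Chen and Cui \cite{CC}. The operator-valued version is the main result of Ga\l\k{a}zka, Jiao, Os\k{e}kowski and Wu \cite[Theorem 1.1]{GJOW}. (For matrix weights, with constants depending on the dimension, see the recent work of Hong and Yin \cite{HY}.) We prove it in the following explicit form.

\begin{theorem}\label{main}
Let $1<p<\infty$ and $w\in A_p$. Every positive $x\in L_p^w(\M)$ satisfies
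\begin{equation}\label{wdoob}
 \|(\E_nx)_{n\geq0}\|_{L_p^w(\M;\ell_\infty)}\leq d_p\,\big(p[w]_{A_p}\big)^{1/(p-1)}\|x\|_{L_p^w(\M)}.
\end{equation}
For arbitrary $x\in L_p^w(\M)$ the estimate holds with an extra factor $4$. The exponent $1/(p-1)$ of $[w]_{A_p}$ cannot be lowered, even for $\N=\mathbb C$.
\end{theorem}

Let us compare the two proofs. In \cite{GJOW} there are two separate arguments. For $p\leq2$, the authors first establish a weighted dual Doob inequality. They then pass to the maximal estimate through the duality of $L_{p'}(\M;\ell_1)$ and $L_p(\M;\ell_\infty)$ and a Cauchy--Schwarz inequality for conditional expectations. For $p>2$, they adapt Lerner's method, using the operator concavity of $t^{1/(p-1)}$. Each case needs two applications of \eqref{junge} or of its dual, which leads to a constant of order $(p-1)^{-4}$ as $p\to1$.

The proof below has one case and no duality, and \eqref{junge} enters once, at the exponent $p$ itself. The idea is to evaluate the maximal norm of a martingale up to time $n$ at each point of $X$ separately. This gives a \emph{scalar} adapted nondecreasing process, and its level sets replace the stopping times which are missing for operators. By Lemma \ref{area} below, the $A_p$ condition is then needed only in an estimate for indicator functions. Since $p^{1/(p-1)}\leq e$, the choice $w=1$ shows that the factor depending on $p$ in \eqref{wdoob} is optimal up to $e$.

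Several ingredients are borrowed. The passage to the dual weight is classical \cite{Sa,Le} and is used in \cite{GJOW}, as are the order properties of fractional powers. Integrating a testing condition over level sets is a standard route to Sawyer's two-weight theorem \cite{Sa}; for filtered spaces see \cite{TT}. Our estimate for indicators is the argument of Hunt, Kurtz and Neugebauer \cite{HKN}, in the form given to it in \cite{Le}. The use of an $\ell_p$ sum of majorants is close in spirit to the role of convexity in the work of H\"anninen and Lorist \cite{HL} on Banach lattices. The new point is Lemma \ref{area}, which makes the scalar reasoning applicable to operators.

Section 2 fixes the notation and recalls standard facts. Section 3 contains the proof of Theorem \ref{main} and a remark on two weights. In the Appendix we record a second short proof for all $p$. It stays close to \cite{GJOW}, uses \eqref{junge} twice and gives a worse constant as $p\to1$.

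\section{Preliminaries}

Throughout, $1<p<\infty$, the algebra $\N$ carries a normal faithful semifinite trace $\nu$, and $(\F_n)_{n\geq0}$ is a filtration of $(X,\F,\mu)$ such that $\mu$ is $\sigma$-finite on $\F_0$. We write $\E_n$ for the conditional expectation given $\F_n$, both for scalar and for operator-valued functions.

\subsection{Weights and weighted $L_p$ spaces}
Let $w$ be a positive measurable function on $X$. Put $v=w^{1/(1-p)}$, $w_n=\E_nw$ and $v_n=\E_nv$. We say that $w\in A_p$ if
$$ [w]_{A_p}=\sup_{n\geq0}\|w_nv_n^{p-1}\|_{L_\infty(X)}<\infty.$$
In this case $w_n$ and $v_n$ are positive and finite almost everywhere, so the measures $w\dd\mu$ and $v\dd\mu$ are $\sigma$-finite on $\F_0$. We will use the identities
\begin{equation}\label{dualweight}
 v^{1-p}=w,\qquad w^{1-p'}=v.
\end{equation}

For $u\in\{v,w\}$, let $L_p^u(\M)$ be the $L_p$ space of $\M$ with respect to the trace $(u\dd\mu)\otimes\nu$. As usual, we identify it with the Bochner space $L_p(X,u\dd\mu;L_p(\N))$, ordered pointwise. The conditional expectations for this trace are given by Bayes' formula
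\begin{equation}\label{bayes}
 \E_n^uz=\E_n(zu)/\E_nu.
\end{equation}
By H\"older's inequality, any $x\in L_p^w(\M)$ is $\mu$-integrable over sets of finite $v\dd\mu$ measure. Hence $\E_nx$ is well defined.

\subsection{Fractional powers}
For $0<\theta\leq1$, the map $z\mapsto z^\theta$ is monotone on positive operators, bounded or not \cite{He}. It is also concave on bounded positive operators \cite{HP}. Concavity extends to positive elements of $L_q$, $1\leq q<\infty$: apply it to the truncations $\min\{z,k\}$, use monotonicity, and let $k\to\infty$.

\subsection{Maximal spaces}
The norm of a sequence $(x_n)$ in $L_p(\N;\ell_\infty)$ is the infimum of $\|a\|_{2p}\sup_n\|z_n\|_\infty\|b\|_{2p}$ over all factorizations $x_n=az_nb$. The space $L_p^u(\M;\ell_\infty)$ is defined in the same way from the trace $(u\dd\mu)\otimes\nu$. We need three standard properties, valid in any semifinite algebra (see \cite[Section 2]{JX}). This quantity is a norm. It equals the supremum of the norms of the finite sections $(x_n)_{n\leq N}$. Finally, for positive sequences,
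$$ \|(x_n)\|_{L_p(\N;\ell_\infty)}=\min\{\|a\|_p\,:\,x_n\leq a\text{ for all }n\},$$
the minimum being attained by weak compactness. We will also use the following familiar form of Fubini's theorem.

\begin{lemma}\label{fubini}
For strongly measurable $x_0,\ldots,x_N:X\to L_p(\N)$ with positive values,
$$ \|(x_n)_{n\leq N}\|_{L_p^u(\M;\ell_\infty)}^p=\int_X\|(x_n(\omega))_{n\leq N}\|_{L_p(\N;\ell_\infty)}^p\,u(\omega)\dd\mu(\omega).$$
\end{lemma}
\begin{proof}
We may assume that each $x_n$ is in $L_p^u(\M)$, since otherwise both sides are infinite. For simple functions the identity is clear: choose an optimal majorant on each set where all the $x_n$ are constant. The general case follows by density, because the $p$-th roots of both sides are norms bounded by $\sum_n\|x_n\|_{L_p^u(\M)}$.
\end{proof}

\section{Weighted Doob's maximal inequality}

We start with an estimate which involves neither weights nor martingales. It describes the effect of scalar multipliers on the maximal norm.

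\begin{lemma}\label{area}
Let $y_0,\ldots,y_N\in L_p(\N)$ be positive, and put $Y_n=\|(y_k)_{k\leq n}\|^p_{L_p(\N;\ell_\infty)}$. Then for any numbers $c_0,\ldots,c_N>0$,
\begin{equation}\label{areaineq}
 \|(c_ny_n)_{n\leq N}\|^p_{L_p(\N;\ell_\infty)}\leq\int_0^\infty\max_{n\leq N}\big(c_n^p\chi_{\{Y_n>t\}}\big)\dd t.
\end{equation}
\end{lemma}
\begin{proof}
Choose a majorant $a_n$ of $y_0,\ldots,y_n$ with $\nu(a_n^p)=Y_n$. For $0<\lambda<L:=\max_nc_n^p$, let $m(\lambda)$ be the last index $n$ such that $c_n^p>\lambda$. Define
$$ b=\Big(\int_0^La_{m(\lambda)}^p\dd\lambda\Big)^{1/p};$$
the integral is just a finite sum. If $\lambda<c_n^p$, then $m(\lambda)\geq n$ and hence $a_{m(\lambda)}\geq y_n$. So the monotonicity and concavity of $z\mapsto z^{1/p}$ give
$$ b\geq c_n\Big(\frac1{c_n^p}\int_0^{c_n^p}a_{m(\lambda)}^p\dd\lambda\Big)^{1/p}\geq c_n\cdot\frac1{c_n^p}\int_0^{c_n^p}a_{m(\lambda)}\dd\lambda\geq c_ny_n.$$
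Thus the left side of \eqref{areaineq} is at most $\nu(b^p)=\int_0^LY_{m(\lambda)}\dd\lambda$. Since $(Y_n)$ is nondecreasing, this is the area of the union of the rectangles $(0,c_n^p)\times(0,Y_n)$, computed by vertical sections. Horizontal sections give the right side of \eqref{areaineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a positive $x\in L_p^w(\M)$ and an integer $N\geq0$. By \eqref{bayes} we have $\E_nx=v_ny_n$, where $y_n=\E_n^v(xv^{-1})$. Set
$$ Y_n(\omega)=\|(y_k(\omega))_{k\leq n}\|^p_{L_p(\N;\ell_\infty)}.$$
This scalar process is nondecreasing. It is adapted, as $Y_n$ is a continuous function of $y_0,\ldots,y_n$. Lemma \ref{fubini} and the estimate \eqref{junge} for the measure $v\dd\mu$ yield
\begin{equation}\label{one}
 \int_XY_Nv\dd\mu\leq d_p^p\|xv^{-1}\|^p_{L_p^v(\M)}=d_p^p\|x\|^p_{L_p^w(\M)}.
\end{equation}
On the other hand, Lemma \ref{fubini} and Lemma \ref{area}, applied at each point with $c_n=v_n(\omega)$, give
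\begin{equation}\label{two}
 \|(\E_nx)_{n\leq N}\|^p_{L_p^w(\M;\ell_\infty)}\leq\int_0^\infty\!\!\int_X\max_{n\leq N}\big(v_n^p\chi_{\{Y_n>t\}}\big)w\dd\mu\dd t.
\end{equation}

No operators are left. Fix $t>0$ and let $A=\{Y_N>t\}$. The event $\{Y_n>t\}$ belongs to $\F_n$ and is contained in $A$, so $\chi_{\{Y_n>t\}}\leq\E_n\chi_A$. The $A_p$ condition reads $v_n^p\leq([w]_{A_p}/w_n)^{p'}$, and therefore
$$ v_n^p\chi_{\{Y_n>t\}}\leq[w]_{A_p}^{p'}\Big(\frac{\E_n\chi_A}{w_n}\Big)^{p'}=[w]_{A_p}^{p'}\big(\E_n^w(w^{-1}\chi_A)\big)^{p'}.$$
The classical Doob inequality holds in $L_{p'}(w\dd\mu)$ with the constant $p$. By \eqref{dualweight}, it implies
\begin{equation}\label{three}
 \int_X\max_{n\leq N}\big(v_n^p\chi_{\{Y_n>t\}}\big)w\dd\mu\leq\big(p[w]_{A_p}\big)^{p'}\int_{\{Y_N>t\}}v\dd\mu.
\end{equation}
Integrate over $t$ and use \eqref{two} and \eqref{one} to get
$$ \|(\E_nx)_{n\leq N}\|^p_{L_p^w(\M;\ell_\infty)}\leq\big(p[w]_{A_p}\big)^{p'}\int_XY_Nv\dd\mu\leq\big(p[w]_{A_p}\big)^{p'}d_p^p\|x\|^p_{L_p^w(\M)}.$$
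Since $p'/p=1/(p-1)$ and $N$ is arbitrary, this is \eqref{wdoob}. A general $x$ can be written as $x_1-x_2+i(x_3-x_4)$ with positive $x_j$ of norm at most that of $x$, which accounts for the factor $4$.

The sharpness comes from the usual power weights (cf.\ \cite{Bu}). Take $\N=\mathbb C$ and $X=(0,1]$ with Lebesgue measure, and let $\F_n$ be generated by $(0,2^{-n}]$ and the Borel subsets of $(2^{-n},1]$. For $0<\delta<1$, put $x(\omega)=v(\omega)=\omega^{\delta-1}$ and $w=v^{1-p}$; then $\|x\|^p_{L_p^w}=1/\delta<\infty$. Let $h=2^{-n}$. On $(h,1]$ we have $w_nv_n^{p-1}=1$. On $(0,h]$ we have $v_n=h^{\delta-1}/\delta$ and $w_n\leq h^{(1-\delta)(p-1)}$. Hence $[w]_{A_p}^{1/(p-1)}\leq1/\delta$. Moreover, $\E_nx\geq x/(2\delta)$ on $(h/2,h]$, so $\sup_n\E_nx\geq x/(2\delta)$ on $X$. Letting $\delta\to0$ rules out every exponent below $1/(p-1)$. By monotone convergence, this remains so if only bounded $x$ are allowed.
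\end{proof}

\begin{remark}
The same reasoning handles two unrelated weights $v$, $w$, with $v\dd\mu$ and $w\dd\mu$ being $\sigma$-finite on $\F_0$. Assume the scalar testing condition
$$ \int_X\sup_{n\geq0}\big(\E_n(v\chi_A)\big)^pw\dd\mu\leq S^p\int_Av\dd\mu,\qquad A\in\F.$$
Given a positive $z\in L_p^v(\M)$, run the proof with $y_n=\E_n^vz$. Since $v_n\chi_{\{Y_n>t\}}\leq\E_n(v\chi_{\{Y_N>t\}})$, the bound \eqref{three} holds with the constant $S^p$, and we obtain
$$ \|(\E_n(zv))_{n\geq0}\|_{L_p^w(\M;\ell_\infty)}\leq d_pS\|z\|_{L_p^v(\M)}.$$
So every two-weight $L_p$ bound for the scalar maximal operator carries over to positive operator-valued functions, at the cost of the factor $d_p$.
\end{remark}

\appendix
\section{An alternative approach to Theorem \ref{main}}

If the size of the constant is not a concern, the argument given in \cite{GJOW} for $p>2$ can also be made to cover all $p$. One only has to replace the power $p-1$ used there by
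$$ s=\max\{1,p-1\},$$
and add one application of the scalar Jensen inequality. For $s=1$, the estimate \eqref{mean} below is \cite[(3.2)]{GJOW} with the two weights exchanged; in that paper it is used on the dual side.

\begin{proof}[Proof of \eqref{wdoob} with a different constant]
Let $q=p/s>1$ and $K=[w]_{A_p}^{1/(p-1)}$. Since $1/w_n=\E_n^w(v^{p-1})$ and $s\geq p-1$, we have
\begin{equation}\label{mean}
 v_n\leq K\big(\E_n^w(v^{p-1})\big)^{1/(p-1)}\leq K\big(\E_n^w(v^s)\big)^{1/s}.
\end{equation}
Given a positive $x\in L_p^w(\M)$, put $z_n=\E_n^v\big((xv^{-1})^s\big)$. Apply \eqref{junge} in $L_q^v(\M)$ to get a majorant $a$ of $(z_n)$, and then in $L_q^w(\M)$ to get a majorant $b$ of $(\E_n^w(v^sa))$. As $v^{sq}w=v$, they satisfy
$$ \|b\|_{L_q^w(\M)}\leq d_q\|v^sa\|_{L_q^w(\M)}=d_q\|a\|_{L_q^v(\M)}\leq d_q^2\|x\|_{L_p^w(\M)}^s.$$
Since $s\geq1$, the operator Jensen inequality $\E_n^v(z^{1/s})\leq(\E_n^vz)^{1/s}$ holds for positive $z$ (see \cite{Ch}; it extends to $L_q^v(\M)$ by truncation). Thus $\E_n^v(xv^{-1})\leq z_n^{1/s}$. Now \eqref{mean}, the $\F_n$-measurability of $z_n$ and the inequality $z_n\leq a$ give
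$$ \E_nx=v_n\E_n^v(xv^{-1})\leq K\big(\E_n^w(v^s)\,z_n\big)^{1/s}=K\big(\E_n^w(v^sz_n)\big)^{1/s}\leq Kb^{1/s}.$$
The majorant $Kb^{1/s}$ has norm at most $d_q^{2/s}K\|x\|_{L_p^w(\M)}$ in $L_p^w(\M)$.
\end{proof}

\end{document}
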